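\documentclass[11pt,reqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Assumption}{Assumption}[section]
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Hb{\mathbb{H}}
\def\Ac{\mathcal{A}}
\def\Lc{\mathcal{L}}
\def\Kc{\mathcal{K}}
\def\eps{\varepsilon}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Regularity of Optimal Equilibria of Time-inconsistent Stopping\\
for Multi-dimensional Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

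\begin{document}
\maketitle

\begin{abstract}
We study the shape of optimal mild equilibria for the stopping of a $d$-dimensional diffusion under strictly decreasing impatience. Nothing is assumed about the stopping region, and the payoff satisfies a standard non-degeneracy condition. We prove that in the plane the boundary of an optimal mild equilibrium is $C^\infty$, with no singular points. For $d=3$ the singular points are isolated, and for $d\geq4$ they form a set of Hausdorff dimension at most $d-3$. These statements fail under exponential discounting, so it is the time inconsistency that smooths the free boundary. As a consequence, optimal mild equilibria are strong equilibria in the plane, and in every dimension they satisfy the strong condition outside a polar set. Finally, an example with hyperbolic discounting shows that the bound $d-3$ is attained.
\end{abstract}

\tableofcontents

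\section{Introduction}
Let $X$ be a diffusion in $\R^d$, $f$ a payoff and $\delta$ a discount function. When $\delta$ is not exponential, the problem
$$\sup_\tau\E[\delta(\tau)f(X_\tau)]$$
is in general time-inconsistent. Following Strotz \cite{St}, one then looks for a stopping region that no future self wishes to change. For a Borel set $S\subset\R^d$ put
$$\rho_S:=\inf\{t>0:X_t\in S\},\quad \rho^\eps_S:=\inf\{t\geq\eps:X_t\in S\},\quad J(x,S):=\E^x[\delta(\rho_S)f(X_{\rho_S})],$$
where all payoffs are zero if the agent never stops. The first notion of equilibrium comes from \cite{HN,HZ}.

\begin{Definition}
$S$ is a mild equilibrium if $f\leq J(\cdot,S)$ outside $S$ and $f\geq J(\cdot,S)$ on $S$. It is optimal if, in addition, $J(\cdot,S)\geq J(\cdot,R)$ on $\R^d$ for every mild equilibrium $R$.
\end{Definition}

A mild equilibrium need not deter an agent in $S$ from waiting a little. The next two notions, from \cite{CL} and \cite{BZZ} respectively, address this.

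\begin{Definition}
A mild equilibrium $S$ is weak if
\begin{equation}\label{weak}
\liminf_{\eps\searrow0}\eps^{-1}\big(f(x)-\E^x[\delta(\rho^\eps_S)f(X_{\rho^\eps_S})]\big)\geq0
\end{equation}
for every $x\in S$. It is strong if for every $x\in S$,
\begin{equation}\label{strong}
f(x)\geq\E^x[\delta(\rho^\eps_S)f(X_{\rho^\eps_S})]\quad\text{for all sufficiently small }\eps>0.
\end{equation}
\end{Definition}

For Markov chains with log sub-additive discounting, optimal mild equilibria are strong \cite{BZZ}. Bayraktar, Wang and Zhou \cite{BWZ} treat one-dimensional diffusions. They show that optimal mild equilibria are weak, and strong under further conditions, but they have to \emph{assume} that the boundary of the stopping region is well behaved (``admissible''). In several dimensions much less is known. Huang and Wang \cite{HW} construct an equilibrium that is optimal within a class of finely closed sets, and ask whether the result of \cite{BZZ} extends to multi-dimensional diffusions. Wang and Zhou \cite{WZ} recently constructed pure weak equilibria on a finite horizon, by a method designed to need no information on the boundary; see also \cite{LY} for a penalization approach. To our knowledge there is no regularity theorem for the boundary of a multi-dimensional equilibrium.

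With exponential discounting this boundary is the free boundary of an obstacle problem. It is smooth away from a singular set \cite{C77,KN}. Even for smooth non-degenerate data in the plane, the singular set may contain cusps, tangencies and Cantor sets of positive length \cite{Sch}. The results of \cite{Mo,FRS} remove the singular points in low dimensions, but only after a generic perturbation of the data. Time inconsistency adds to the equation a non-local term which depends on the unknown region and is not a priori continuous. One might therefore expect the boundary to get worse. We prove that for optimal equilibria it gets better. Our contributions are the following.
\begin{itemize}
\item The boundary of an optimal mild equilibrium is $C^\infty$ everywhere if $d=2$. Its singular points are isolated if $d=3$, and have dimension at most $d-3$ if $d\geq4$ (Theorem \ref{thm.main}). In the classical problem the corresponding bound is $d-1$. No perturbation of the data and no convexity, monotonicity or symmetry is needed.
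\item Optimal mild equilibria are strong if $d=2$, and satisfy \eqref{strong} outside a polar set in every dimension (Theorem \ref{thm.strong}). For non-degenerate payoffs this answers the question of \cite{HW} in the plane, and up to a polar set in general.
\item The bound $d-3$ is attained. The planar theorem fails for exponential discounting, and it fails for weak equilibria that are not optimal (Section \ref{sec.ex}).
\end{itemize}

The mechanism is as follows. If a piece of the stopping region is removed, the selves in that piece lose by waiting. Under decreasing impatience, however, more distant selves value the delay more highly and become more willing to continue, and this in turn benefits the selves in the piece. The loss is local, while the gain has long range. At a planar tangency, a hole of width $a$ costs at most order $a^3$ and gains order $a^3\log(1/a)$. Hence an optimal equilibrium has no tangency.

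Section \ref{sec.setup} contains the assumptions and auxiliary facts. Section \ref{sec.stab} turns optimality into a stability property. Section \ref{sec.reg} proves the regularity theorem, and Section \ref{sec.strong} applies it to strong equilibria. The examples are in Section \ref{sec.ex}.

\section{Setup and Some Auxiliary Results}\label{sec.setup}

Let $d\geq2$ and $dX_t=b(X_t)dt+\sigma(X_t)dW_t$ in $\R^d$. Denote the generator by $\Lc$ and the semigroup by $P_t$.

\begin{Assumption}\label{as.X}
$b$ and $\sigma$ are $C^\infty$ and Lipschitz, and $\sigma\sigma^\top(x)$ is positive definite for every $x$.
\end{Assumption}

\begin{Assumption}\label{as.d}
$\delta:[0,\infty)\to(0,1]$ is $C^\infty$, each of its derivatives is bounded, $\delta(0)=1$ and $\delta(\infty)=0$. The discount rate $\lambda:=-\delta'/\delta$ is non-increasing, and $\lambda'(0)<0$.
\end{Assumption}

We set
$$\alpha:=\lambda(0),\qquad \Ac:=\Lc-\alpha,\qquad \psi:=\delta'+\alpha\delta=(\alpha-\lambda)\delta,\qquad\bar\psi:=\sup\psi.$$
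The function $\psi$ measures the departure from exponential discounting.

\begin{Assumption}\label{as.f}
$f\geq0$ is bounded, continuous and not identically zero. On $\{f>0\}$ it is $C^\infty$, and $g:=-\Ac f$ satisfies $\nabla g\neq0$ wherever $g=0$.
\end{Assumption}

\begin{Remark}
Assumption \ref{as.d} covers hyperbolic, generalized hyperbolic and pseudo-exponential discounting. The condition on $g$ plays the role of the usual non-degeneracy of the obstacle. By Sard's theorem, if $f$ is smooth then it holds for $f+c$ for almost every $c>0$. It also holds for the basket put $(K-\sum_ie^{x_i})^+$ on correlated geometric Brownian motions with log-prices $x_i$, because $\sum_i\partial_ig=g-\alpha K$ there.
\end{Remark}

Assumptions \ref{as.X}--\ref{as.f} are in force throughout, except where Section \ref{sec.ex} takes $\delta$ exponential. We write $B(x,r)$ for open balls, $B_r:=B(0,r)$, $|\cdot|$ for Lebesgue measure and $\avg$ for averages. For a Borel set $D$ let $\tau_D:=\inf\{t\geq0:X_t\notin D\}$ and
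$$G_D\phi(x):=\E^x\Big[\int_0^{\tau_D}e^{-\alpha t}\phi(X_t)dt\Big],\qquad H_D\phi(x):=\E^x[e^{-\alpha\tau_D}\phi(X_{\tau_D})],\qquad G:=G_{\R^d}.$$

Let $S^b:=\{x:\P^x(\rho_S=0)=1\}$ be the set of points regular for $S$, and call $S$ \emph{basic} if $S=S^b$. We use two facts from potential theory. They hold for symmetric non-degenerate diffusions (see \cite[Section VI.4]{BG} and \cite[Chapter 4]{FOT}), and pass to $X$ by localization and Girsanov's theorem.
\begin{itemize}
\item[(P1)] $S\setminus S^b$ is polar. Thus $S^b$ is a basic Borel set, and $\rho_S=\rho_{S^b}$ a.s.
\item[(P2)] Bounded $\alpha$-excessive functions are lower semicontinuous, and a.s.\ continuous along $X$. Applying this to $x\mapsto\E^x[e^{-\alpha\rho_S}]$, we see that $\{t\geq0:X_t\in S\}$ is a.s.\ closed when $S$ is basic.
\end{itemize}
A point at which $S$ has positive upper Lebesgue density belongs to $S^b$. The next three lemmas are proved in Appendix \ref{app}.

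\begin{Lemma}\label{lm.psi}
We have $\psi>0$ on $(0,\infty)$, $\psi(t)\leq C(t\wedge1)$ and $\bar\psi<\alpha$. There is $\kappa>0$ such that $(1+\kappa)\bar\psi<\alpha$ and
\begin{equation}\label{psi}
\psi(t+s)\geq\psi(t)\delta(s)+\kappa\,\delta(t)\psi(s)\qquad\forall\, t,s\geq0.
\end{equation}
\end{Lemma}

\begin{Lemma}\label{lm.exist}
\begin{itemize}
\item[(a)] For every Borel set $S$, $P_tJ(\cdot,S)\to J(\cdot,S)$ pointwise as $t\searrow0$. Hence an a.e.\ inequality between two such functions, or between one of them and a bounded continuous function, holds everywhere.
\item[(b)] If $S$ is a mild equilibrium, so is $S^b$, with the same value. A basic set $S$ is a mild equilibrium if and only if $J(\cdot,S)\geq f$.
\item[(c)] If $S_1,S_2,\dots$ are basic mild equilibria, then $(\bigcap_nS_n)^b$ is a mild equilibrium whose value dominates every $J(\cdot,S_n)$.
\item[(d)] A basic optimal mild equilibrium exists.
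\end{itemize}
\end{Lemma}

By (b), nothing is lost by considering basic equilibria only. The first identity below is the stationary form of \cite[Lemma 2.1]{WZ}.

\begin{Lemma}\label{lm.rep}
Let $S$ be basic and $w_S(x):=\E^x[\psi(\rho_S)f(X_{\rho_S})]$. There is a bounded Borel function $z_S\geq0$ such that
$$J(\cdot,S)=G_{S^c}w_S+H_{S^c}f,\qquad w_S=G_{S^c}z_S.$$
\end{Lemma}

Finally we recall the classical theory of optimal stopping (see \cite{BL} and \cite[Chapter 1]{Fr}). For a bounded Borel function $k\geq0$ let
$$U^k(x):=\sup_\tau\E^x\Big[\int_0^\tau e^{-\alpha t}k(X_t)dt+e^{-\alpha\tau}f(X_\tau)\Big].$$
Then $U^k$ is continuous and positive, and the entry time of $\{U^k=f\}$ is optimal. Moreover $U^k\in W^{2,p}_{\rm loc}$ for every $p<\infty$, $\Ac U^k=-k$ on $\{U^k>f\}$, and
\begin{equation}\label{obst}
\Ac(U^k-f)=(g-k)1_{\{U^k>f\}}\leq g-k\quad\text{a.e. in }\{f>0\}.
\end{equation}
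We use the standard linear elliptic theory \cite{GT} freely, with $p>d$ fixed. Constants $c,C>0$ may change from line to line, and are uniform on compact sets.

\section{A Stability Property of Optimal Mild Equilibria}\label{sec.stab}

In Sections \ref{sec.stab}--\ref{sec.strong}, $S$ is a basic optimal mild equilibrium, and
$$\Omega:=S^c,\qquad J:=J(\cdot,S),\qquad u:=J-f\geq0,\qquad w:=w_S,\qquad z:=z_S.$$
Note that $u=w=0$ on $S$. For a bounded open set $D$ define
$$\theta_D:=\kappa\,H_\Omega H_Dw.$$
This will serve as a lower bound for the increase of $w$ caused by removing $D$ from $S$. The main result of the section says that this increase can never pay for the removal.

\begin{Theorem}\label{thm.stab}
Let $D$ be bounded and open, possibly empty. If $U^{w+\theta_D}>f$ on $S\cap D$, then $U^{w+\theta_D}=J$, and hence $S\cap D=\emptyset$.
\end{Theorem}

\begin{Corollary}\label{cor.eq}
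We have $J=U^w\in W^{2,p}_{\rm loc}$, $S=\{w=0\}$ and $\overline S\subset\{u=0\}\subset\{f>0,\ g>0\}$. The set $\{u=0,\ w<g\}\setminus S$ is Lebesgue null, and
\begin{equation}\label{eq.u}
\Ac u=(g-w)1_{\{u>0\}}=g-w-g1_S\quad\text{a.e. in }\{f>0\}.
\end{equation}
\end{Corollary}

\subsection{Proofs of Theorem \ref{thm.stab} and Corollary \ref{cor.eq}}

The contraction in Step 3 below is the one used in \cite[Lemma 3.2]{WZ}. What is new is the gain $\theta_D$.

\begin{proof}[\bf Proof of Theorem \ref{thm.stab}]
Put $k:=w+\theta_D$, $U:=U^k$ and $R:=(S\cap\{U=f\})^b$. Then $R\subset S$ and $R\cap D=\emptyset$. Stopping at $\tau_\Omega$ shows that
\begin{equation}\label{UJ}
U\geq G_\Omega k+H_\Omega f=J+G_\Omega\theta_D\geq f.
\end{equation}

\emph{Step 1.} Let $\sigma_1\leq\sigma_2\leq\cdots$ be the successive entry times into $\{U=f\}$, $S$, $\{U=f\}$, $S$, and so on. In the problem defining $U$, waiting for either set is at least as good as stopping at once. So the expected reward of $\sigma_n$ is non-decreasing in $n$, and it equals $U$ for $n=1$. By (P2), $\sigma_n$ increases to the entry time of $S\cap\{U=f\}$. By (P1) we conclude that
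$$U\leq G_{R^c}k+H_{R^c}f\quad\text{a.e.}$$

\emph{Step 2.} Let $M:=\sup(f-J(\cdot,R))^+$. Apply \eqref{psi} with $t=\rho_S$ and $s=\rho_R-\rho_S$, and use the strong Markov property and $\delta(t)\geq e^{-\alpha t}$. This gives
$$w_R\geq\E^\cdot[\psi(\rho_S)J(X_{\rho_S},R)]+\kappa H_\Omega w_R\geq w-\bar\psi M+\kappa H_\Omega w_R.$$
In particular $w_R\geq w-\bar\psi M$. Since $D\subset R^c$, Lemma \ref{lm.rep} gives $w_R\geq H_Dw_R\geq H_Dw-\bar\psi M$. Substituting this in the last term yields $w_R\geq k-(1+\kappa)\bar\psi M$.

\emph{Step 3.} By Lemma \ref{lm.rep} and the two previous steps,
$$J(\cdot,R)\geq U-\frac{(1+\kappa)\bar\psi}{\alpha}M$$
a.e., and so everywhere by Lemma \ref{lm.exist}(a). As $U\geq f$ and $(1+\kappa)\bar\psi<\alpha$, we get $M=0$. Thus $R$ is a mild equilibrium with $J(\cdot,R)\geq U\geq J$. Optimality of $S$ forces $U=J$, and $J=f$ on $S$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor.eq}]
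Taking $D=\emptyset$ gives $J=U^w>0$, and the first equality in \eqref{eq.u}. Positivity of $J$ implies $\{u=0\}\subset\{f>0\}$. It also implies $w>0$ on $\Omega$, where $\rho_S>0$ a.s.

In $\{g<0\}$ we have $\Ac u<0$ by \eqref{obst}, so $u>0$ there. A zero of $g$ lies on the boundary of a ball contained in $\{g<0\}$. If $u$ vanished at such a point, Hopf's lemma would give $\nabla u\neq0$, which is impossible for a non-negative $C^1$ function. Hence $\{u=0\}\subset\{g>0\}$.

By Lemma \ref{lm.rep}, $e^{-\alpha t}J(X_t)+\int_0^te^{-\alpha s}w(X_s)ds$ is a martingale up to $\tau_\Omega$. By the It\^o--Krylov formula its drift is $-e^{-\alpha t}\big((g-w)1_{\{u=0\}}\big)(X_t)$, which must therefore vanish for a.e.\ $t<\tau_\Omega$. By (P2) and the Markov property at rational times, it vanishes for a.e.\ $t$ with $X_t\in\Omega$. So $(g-w)1_{\{u=0\}}=0$ a.e.\ on $\Omega$, which gives the remaining claims.
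\end{proof}

To apply Theorem \ref{thm.stab} we need to estimate $\theta_D$. Write $w=Gz-q$, where $q:=H_\Omega Gz$ is $\alpha$-excessive. Then $w$ is upper semicontinuous, hence continuous at each point of $S$, and
$$\Ac w=\mu-z,\qquad\text{where }\mu:=-\Ac q\text{ is a non-negative measure carried by }\overline S.$$

\begin{Lemma}\label{lm.mu}
For $x$ in a compact set and $r,\ell$ small, the following hold.
\begin{itemize}
\item[(a)] $\mu(B(x,r))\leq Cr^{-2}\int_{B(x,2r)}w+Cr^d$.
\item[(b)] Let $x\in S$ and $0<\beta\leq1$. If $\mu(B(x,s))\leq Ns^{d-2+\beta}$ for all $s\leq2r$, then $w\leq C_\beta(N+1)r^\beta$ on $B(x,r)$.
\item[(c)] Let $D\supset B(x,2r)$, and let the components of $D$ have diameter at most $\ell$. For $y\in\overline{B(x,r)}$,
$$\theta_D(y)\geq\kappa\,\E^y\big[e^{-\alpha\tau_\Omega}H_Dw(X_{\tau_\Omega});\tau_\Omega<\tau_D\big]\geq c\,r^{2-d}\mu(B(x,r))-C\ell^2.$$
\end{itemize}
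\end{Lemma}

\begin{proof}
For (a), test the equation for $w$ against a cut-off function.

Let $B:=B(x,2r)$. The Riesz decomposition reads $H_Bw-w=G_B(\mu-z)$ in $B$. Under the hypothesis of (b), the upper bound for the Green function gives $H_Bw(x)\leq C_\beta Nr^\beta$. By Harnack's inequality, $w\leq H_Bw+Cr^2\leq CH_Bw(x)+Cr^2$ on $B(x,r)$.

The expectation in (c) equals $H_Dw(y)-\E^y[e^{-\alpha\tau_D}w(X_{\tau_D});\tau_D\leq\tau_\Omega]$. Since $w=G_\Omega z$, it is at least
$$(H_Dw-w)(y)=(q-H_Dq-G_Dz)(y)\geq G_B\mu(y)-C\ell^2.$$
The Green function of $B$ is at least $cr^{2-d}$ on $\overline{B(x,r)}\times B(x,r)$.
\end{proof}

\section{Optimal Mild Equilibria have Smooth Boundaries}\label{sec.reg}

Let $\Gamma$ be the set of points $x\in S$ near which $S=\{\phi\leq0\}$ for some $C^\infty$ function $\phi$ with $\phi(x)=0$ and $\nabla\phi(x)\neq0$. The \emph{singular set} is $\Sigma:=S\setminus(S^\circ\cup\Gamma)$. The following is the main result of the paper.

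\begin{Theorem}\label{thm.main}
Let Assumptions \ref{as.X}--\ref{as.f} hold, and let $S$ be a basic optimal mild equilibrium.
\begin{itemize}
\item[(a)] If $d=2$, then $S$ is closed and $\Sigma=\emptyset$. That is, $S$ is the closure of an open set with $C^\infty$ boundary.
\item[(b)] If $d=3$, then $S$ is closed and $\Sigma$ has no accumulation point.
\item[(c)] If $d\geq4$, then $\Sigma$ has Hausdorff dimension at most $d-3$.
\end{itemize}
\end{Theorem}

\begin{Remark}
For $d\geq4$ the theorem describes all points of $S$, but we do not claim that $S$ is closed in the Euclidean topology. Equilibria in several dimensions are naturally finely closed sets; see \cite{HW}.
\end{Remark}

\subsection{Proof of Theorem \ref{thm.main}}

Theorem \ref{thm.stab} is used twice. In Proposition \ref{prop.count} we remove many small balls at once, and find that $w$ decays like a power at all points of $S$ outside a small set. At a singular point with this decay, $S$ is a thin sheet (Lemma \ref{lm.rank}) whose thickness is given, to leading order, by a quadratic form $Q$ (Lemmas \ref{lm.cubic} and \ref{lm.Q}). In Proposition \ref{prop.log} we remove a thin tube, and find that $Q$ has rank at least two. Nearby singular points must lie close to the kernel of $Q$, and the theorem follows. We fix $\gamma:=1/6$.

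\begin{Proposition}\label{prop.count}
Let $K\subset\{f>0\}$ be compact and $r$ small. If $x_1,\dots,x_N\in K$ are such that the balls $B(x_i,4r)$ are disjoint and $\mu(B(x_i,r))\geq r^{d-2+\gamma}$, then $N\leq Cr^{4-d-5\gamma}$.
\end{Proposition}

\begin{proof}
Assume $N\geq1$, and let $B^i:=\overline{B(x_i,2r)}$.

\emph{Step 1: paths that start in the balls return to them.}
Lemma \ref{lm.mu}(a) gives $\int_{B^i}w\geq cr^{d+\gamma}$. Also $w\leq C(t+\P^\cdot(\tau_\Omega>t))$ for every $t>0$. Taking $t:=c_1r^\gamma$ with $c_1$ small, we get
$$\int_{B^i}\P^x(\tau_\Omega>t)\,dx\geq cr^{d+\gamma}.$$
Let $P^\Omega_s$ be the semigroup of $X$ killed on leaving $\Omega$. Fix a bounded neighbourhood $O$ of $K$. Let $\widetilde P_s$ be the semigroup of the diffusion with generator $\frac12{\rm div}(\sigma\sigma^\top\nabla)$, killed on leaving $O\cap\Omega$. It is symmetric for Lebesgue measure.

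Start either diffusion in $\bigcup_iB^i$. Outside an event of probability at most $Ce^{-c/t}$, it stays in $O$ until time $2t$ and the Girsanov density between the two laws stays in $[\frac12,2]$. So for $s\leq2t$ and $0\leq\phi\leq1$, each of $P_s^\Omega\phi$ and $\widetilde P_s\phi$ is at least half of the other, up to an error $Ce^{-c/t}$. This error is smaller than any power of $r$.

Define the symmetric matrix $m_{ij}:=t^{-1}\int_t^{2t}\langle1_{B^i},\widetilde P_s1_{B^j}\rangle ds$, and let $\phi:=\sum_i1_{B^i}$. By symmetry and the Cauchy--Schwarz inequality,
$$\sum_{i,j}m_{ij}=\frac1t\int_t^{2t}\|\widetilde P_{s/2}\phi\|^2_{L^2}ds\geq\frac{\langle\phi,\widetilde P_t1\rangle^2}{|O|}\geq NM,\qquad M:=cNr^{2d+2\gamma}.$$
Delete, one at a time, any index whose row sum over the remaining indices is less than $M/2$. Each deletion lowers the total by less than $M$, so not all indices are deleted. We obtain $I\neq\emptyset$ with $\sum_{j\in I}m_{ij}\geq M/2$ for all $i\in I$. Put $E:=\bigcup_{i\in I}B^i$. Since $G_\Omega G_\Omega=\int_0^\infty se^{-\alpha s}P_s^\Omega ds$,
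\begin{equation}\label{GG}
\avg_{B^i}G_\Omega G_\Omega1_E\geq c\,r^{-d}t^2M\geq cNr^{d+4\gamma}\qquad\forall\,i\in I.
\end{equation}

\emph{Step 2: the gain.}
Let $D:=\bigcup_{i\in I}B(x_i,4r)$. Let $\sigma_1$ be the entry time of $E$, $\sigma_n'$ the first exit from $D$ after $\sigma_n$, and $\sigma_{n+1}$ the first entry into $E$ after $\sigma'_n$. The events $\{\sigma_n<\tau_\Omega<\sigma_n'\}$ are disjoint. By Lemma \ref{lm.mu}(c) and the strong Markov property,
$$\theta_D\geq cr^\gamma\sum_n\E^\cdot[e^{-\alpha\sigma_n};\sigma_n<\tau_\Omega]\geq cr^{\gamma-2}G_\Omega1_E.$$
The last inequality holds because $\sigma_n'-\sigma_n$ has conditional mean at most $Cr^2$.

\emph{Step 3: the cost.}
The function $\hat u:=U^{w+\theta_D}-f\geq0$ satisfies $\Ac\hat u\leq C$ near $K$ by \eqref{obst}, and $\hat u\geq G_\Omega\theta_D$ by \eqref{UJ}. The weak Harnack inequality and \eqref{GG} give
$$\inf_{B(x_i,4r)}\hat u\geq c\avg_{B^i}\hat u-Cr^2\geq cNr^{d-2+5\gamma}-Cr^2\qquad\forall\,i\in I.$$
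Since $\mu(D)>0$, the set $D$ meets $S$. By Theorem \ref{thm.stab}, the right-hand side cannot be positive.
\end{proof}

For $N\in\mathbb N$ define
$$\Sigma_N:=\{y\in\Sigma:\ w(x)\leq N|x-y|^\gamma\text{ for all }x\in\R^d\}.$$

\begin{Corollary}\label{cor.hold}
If $d\leq3$, then $S$ is closed and each bounded subset of $\Sigma$ is contained in some $\Sigma_N$. If $d\geq4$, then $\Sigma\setminus\bigcup_N\Sigma_N$ has Hausdorff dimension less than $d-3$.
\end{Corollary}

\begin{proof}
We have $4-d-5\gamma=3-d+\frac16$. If $d\leq3$, Proposition \ref{prop.count} shows that $\mu(B(y,r))<r^{d-2+\gamma}$ for all small $r$, uniformly for $y$ in bounded subsets of $S$. By Lemma \ref{lm.mu}(b) and the boundedness of $w$, we get $w(x)\leq N|x-y|^\gamma$ with $N$ uniform for such $y$. In particular $w=0$ on $\overline S$, so $S=\{w=0\}$ is closed.

If $d\geq4$, Lemma \ref{lm.mu}(b) shows that each $y\in\Sigma\setminus\bigcup_N\Sigma_N$ satisfies $\mu(B(y,r))\geq r^{d-2+\gamma}$ for infinitely many dyadic $r$. For a given small $r$, the points of $K$ with this property are covered by $Cr^{4-d-5\gamma}$ balls of radius $8r$. So the dimension is at most $d-4+5\gamma$.
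\end{proof}

Next we treat the points of positive density. We use the following classical results.
\begin{itemize}
\item[(F1)] (\cite{C77,C98}) Consider solutions $v\geq0$ of $\Delta v=1_{\{v>0\}}$. If $v$ is defined on $\R^d$ and $|\{v=0\}|>0$, then its blow-up at each free boundary point is a half-space solution $\frac12((e\cdot x)^+)^2$. If $v$ is close enough to a half-space solution in $B_1$, then its free boundary in $\overline{B_{1/2}}$ is $C^{1,\beta}$ and $v$ is $C^2$ up to it, with uniform estimates.
\item[(F2)] (\cite{FGS}) For an obstacle problem with Lipschitz coefficients and a positive H\"older right-hand side, the free boundary is $C^{1,\beta}$ near any point at which the contact set has positive density.
\item[(F3)] (\cite{KN}) Suppose that the coefficients are smooth, the free boundary is $C^1$ and the solution is $C^2$ up to it. If the right-hand side is positive and $C^{k,\beta}$ with $k\geq1$, then the free boundary is $C^{k+1,\beta}$.
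\end{itemize}

\begin{Lemma}\label{lm.reg}
For $x_0\in S$ and $\eps>0$ there is $r_\eps>0$ such that $|S\cap B(y,r)|\leq\eps r^d$ for all $y\in\Sigma\cap B(x_0,r_\eps)$ and $r<r_\eps$.
\end{Lemma}

\begin{proof}
As $x\to x_0$ we have $g(x)-w(x)\to g(x_0)>0$. So near $x_0$ the sets $S$ and $\{u=0\}$ differ by a null set. Thus interior points of $\{u=0\}$ are interior to $S$, and $\Sigma\subset F:=\partial\{u>0\}$ near $x_0$. For $y\in F$ near $x_0$, Harnack's inequality and the maximum principle give
$$cr^2\leq\sup_{B(y,r)}u\leq Cr^2.$$
Hence $u_{y,r}:=u(y+r\,\cdot)/r^2$ is bounded in $W^{2,p}_{\rm loc}$. After a linear change of variables, every limit of $u_{y,r}$ as $(y,r)\to(x_0,0)$ is a global solution of $\Delta v=1_{\{v>0\}}$. The contact sets converge in measure, and limits of free boundary points are free boundary points.

Call $(y,r)$ flat if $u_{y,r}$ is within $\eta$ of a half-space solution in $B_1$, where $\eta$ is a small constant. By (F1) and compactness, there is $s_0\in(0,\frac14)$ with the following property: if $(y,r)$ is flat and close to $(x_0,0)$, then $(y',s_0r)$ is flat for every $y'\in F\cap B(y,r/2)$. This can be iterated.

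Suppose the lemma fails along $(y_n,r_n)\to(x_0,0)$. A limit of $u_{y_n,r_n}$ has a contact set of positive measure. By (F1), for some fixed $s>0$ and a large $n$ the pair $(y_n,sr_n)$ is flat. By the iteration and the lower bound above, $\{u=0\}\cap B(y',r)$ contains a ball of radius $cr$, for all $y'\in F$ near $y_n$ and all small $r$. Such $y'$ are regular for $S$, so $S=\{u=0\}$ near $y_n$. As $w\geq0$, $\Ac w\geq-C$ and $w=0$ on $S$, the same density bound makes $w$ H\"older continuous near $y_n$. Moving the lower order terms in \eqref{eq.u} to the right-hand side, we see from (F2) that $\partial S$ is $C^{1,\beta}$ near $y_n$.

Now let $J_j(x):=\E^x[\delta^{(j)}(\rho_S)f(X_{\rho_S})]$ for $j\geq0$. Near $y_n$ we have $\Lc J_j=-J_{j+1}$ in $\Omega$, and $J_j=\delta^{(j)}(0)f$ on $\partial S$. If $\partial S$ is $C^{k,\beta}$, Schauder estimates show that all $J_j$, and so also $w=J_1+\alpha J_0$, are $C^{k,\beta}$ up to $\partial S$. The same estimates applied to $\partial_iu$ show that $u$ is $C^2$ up to $\partial S$. By (F3), $\partial S$ is $C^{k+1,\beta}$. By induction $y_n\in\Gamma$, a contradiction.
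\end{proof}

For the rest of the section fix $N$ and $x_0\in\Sigma_N$. Around each $y\in\Sigma_N$ near $x_0$ we use normal coordinates for the metric $(\frac12\sigma\sigma^\top)^{-1}$, centred at $y$. We also conjugate $\Ac$ by a factor of the form $g(y)e^{\xi\cdot x}$, with $\xi$ chosen to cancel the drift at the origin. The functions $u,w,z,g,\theta_D$ and the measure $\mu$ are divided by this factor, and keep their names. Then $g(0)=1$, and both $\Ac$ and its adjoint have the form
\begin{equation}\label{coord}
\Delta+O(|x|^2)D^2+O(|x|)\nabla+O(1),
\end{equation}
uniformly in $y$. The quadratic growth of $u$ and the $W^{2,p}$ estimates turn \eqref{eq.u} into
\begin{equation}\label{eq.loc}
\Delta u=1+l-w-g1_S+\mathcal R,\qquad l\text{ linear},\qquad(\avg_{B_r}|\mathcal R|^p)^{1/p}\leq Cr^2.
\end{equation}
We write $x=(x',x_d)$ and $\Hb:=\{x_d=0\}$. The proof of the next lemma follows the quadratic part of $u$ across scales, in the spirit of \cite{ALS}.

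\begin{Lemma}\label{lm.rank}
After a rotation depending on $y$, the function $v:=u-\frac12x_d^2$ satisfies $|v|+|x||\nabla v|=o(|x|^2)$ as $(y,x)\to(x_0,0)$, $y\in\Sigma_N$.
\end{Lemma}

\begin{proof}
\emph{Step 1: the blow-up is unique.}
Let $\zeta\geq0$ be smooth, radial, supported in $B_1$, constant and positive on $B_{1/2}$, with integral one. Put
$$\zeta_r:=r^{-d}\zeta(\cdot/r),\qquad A(r):=\int\zeta_rD^2u,\qquad\vartheta(r):=\int_S\zeta_r.$$
By Lemma \ref{lm.reg} and Liouville's theorem, every limit of $u(r\,\cdot)/r^2$ as $(y,r)\to(x_0,0)$ is a non-negative quadratic form with Laplacian one. So $u(rx)/r^2-\frac12x\cdot A(r)x=o(1)$ in $C^1(B_1)$. It follows that $\tr A=1+o(1)$, that $|A|^2\leq1+o(1)$ for the Frobenius norm, and that $x\cdot A(r)x=o(r^2)$ on $S\cap B_r$.

We have $x\zeta_r=\nabla Z_r$ for a compactly supported $Z_r$, and $r\partial_r\zeta_r=-\Delta Z_r$. Integration by parts and \eqref{eq.loc} give
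$$rA'(r)=-\int(\Delta u-1)D^2Z_r=\int_S(\zeta_rI+x\otimes\nabla\zeta_r)\,dx+O(r^\gamma).$$
Consequently
$$r|A'(r)|\leq C\vartheta(2r)+Cr^\gamma,\qquad r\,(|A|^2)'(r)\geq\vartheta(r)-o(1)\vartheta(2r)-Cr^\gamma.$$
Integrating the second inequality against $dr/r$ yields
$$\int_s^r\vartheta(t)\frac{dt}t\leq2\big(|A(r)|^2-|A(s)|^2\big)+o(1)\qquad\forall\,s<r.$$
The first inequality now shows that $A(r)$ has a limit $A_y\geq0$ with trace one, and that
\begin{equation}\label{unif}
|A(r)-A_y|\leq C(1-|A_y|^2)+o(1).
\end{equation}

\emph{Step 2: $A_y$ has rank one.}
Suppose that its kernel $Y$ has codimension at least two. Then $S\cap B_r$ lies within $o(r)$ of $Y$ as $r\to0$. Choose $\eps>0$ such that $T:=\{|x|=1,\ \dist(x,Y)\geq\eps\}$ has harmonic measure at least $\frac34$ in $B_1$ from every point of $B_{1/2}$. For small $r$, let $i(r):=\min_{rT}w>0$.

Fix $\Lambda$ with $\Lambda^\gamma>2$. Brownian motion does not hit $Y$. So for small $r$, the process started in $(r/\Lambda)T$ leaves $B_r$ through $rT$ before it hits $S$, with probability at least $\frac23$. As $\Ac w\leq0$ in the interior of $\Omega$, we get $i(r/\Lambda)\geq i(r)/2$. This contradicts $i(r)\leq Cr^\gamma$.

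Thus $|A_y|=1$, and \eqref{unif} gives the uniform convergence.
\end{proof}

In particular there is $r_0>0$, the same for all $y\in\Sigma_N$ near $x_0$, such that
\begin{equation}\label{cone}
S\cap B_{r_0}\subset\{|x_d|\leq|x'|/d\}.
\end{equation}
We now improve this to a bound of cubic order. For the classical obstacle problem, such an order follows from the frequency formula of \cite{FS} and the frequency gap of \cite{FSav}. As in \cite{FSav}, we pair the solution with a function whose value and normal derivative on $\Hb$ have the same sign. Our test function is explicit, needs no frequency formula, and also gives the term $w$ a favourable sign.

\begin{Lemma}\label{lm.cubic}
Uniformly for $y\in\Sigma_N$ near $x_0$ and small $r$,
$$|S\cap B_r|\leq Cr^{d+1},\qquad\sup_{B_r}w\leq Cr,\qquad\int_{\Hb\cap B_{r_0/2}}\frac{u}{|x'|^{d+2}}\,dx'\leq C.$$
\end{Lemma}

\begin{proof}
Let $\Pi(x):=x_d|x|^{-d}$, which is harmonic away from the origin, and let subscripts $d$ denote derivatives in $x_d$. Write $x^s:=(x',|x_d|+s)$. For $s>0$ define
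$$\varphi_s(x):=-\Pi_{dd}(x^s),\qquad\Phi_s(x):=\tfrac12\big(\Pi(x^s)-|x_d|\Pi_d(x^s)\big).$$
The normal derivative of $\Phi_s$ vanishes on $\Hb$. So $\Phi_s\in C^2(\R^d)$, and $\Delta\Phi_s=\varphi_s$. Since $\Pi_d(x)\leq|x|^{-d}$, we have $\Phi_s\geq\frac12s|x^s|^{-d}$. Let $\chi\geq0$ be a radial cut-off function supported in $B_{r_0}$ and equal to one on $B_{r_0/2}$. Test $\Ac w=\mu-z$ against $\chi\Phi_s$, and use \eqref{coord} and $|D^j\Phi_s|\leq C|x|^{1-d-j}$. We obtain
\begin{equation}\label{wsign}
\int w\chi\varphi_s\geq\int\chi\Phi_s\,d\mu-C\geq cs^{1-d}\mu(B_s)-C.
\end{equation}

Our test function is
$$\varphi^r(x):=\frac1{r^2}\int_0^r(r-s)\varphi_s(x)\,ds=\frac{\Pi(x^0)+r\Pi_d(x^0)-\Pi(x^r)}{r^2}.$$
It is even, it is harmonic off $\Hb$, and $|\varphi^r|+|x||\nabla\varphi^r|\leq C|x|^{-d}(|x|+r)^{-1}$. It has two sign properties.
\begin{itemize}
\item[(i)] The function $t\mapsto\Pi(x',t)$ is strictly concave on $[0,|x'|\sqrt{3/(d-1)}]$. It increases up to $t=|x'|/\sqrt{d-1}$ and decreases afterwards. So its tangent line at any $t\in[0,|x'|/d]$ lies strictly above the graph to the right of $t$. This says that $\varphi^r>0$ on the cone in \eqref{cone}. On this cone $\varphi^1\to+\infty$ at the origin. By scaling, $\varphi^r\geq cr^{-d-1}$ on the part of the cone in $B_r$.
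\item[(ii)] On $\Hb$ we have $\partial_d\varphi^r(x',0+)=r^{-2}(|x'|^{-d}-\Pi_d(x',r))\geq0$. This tends to $\frac{3d}2|x'|^{-d-2}$ as $r\to0$.
\end{itemize}

Apply Green's formula to $v$ and $\chi\varphi^r$ in the two halves of $B_{r_0}\setminus B_\eps$, and let $\eps\to0$. The terms on $\partial B_\eps$ tend to zero by Lemma \ref{lm.rank}. The odd function $l$ contributes nothing, and $\int_{B_{r_0}}|\mathcal R||x|^{-d-1}\leq C$. Since $v=u$ on $\Hb$, equation \eqref{eq.loc} gives
$$\int_Sg\chi\varphi^r+2\int_\Hb u\chi\,\partial_d\varphi^r(x',0+)\,dx'+\int w\chi\varphi^r\leq C.$$
The first two integrands are non-negative. The third integral converges absolutely because $w\leq C|x|^\gamma$. By Fubini's theorem and \eqref{wsign}, it is at least $cr^{1-d}\mu(B_{r/2})-C$. So all three terms are bounded. The first claim follows from (i), the second from Lemma \ref{lm.mu}(b) with $\beta=1$, and the third from (ii) and Fatou's lemma.
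\end{proof}

From now on the coordinates are centred at $x_0$.

\begin{Lemma}\label{lm.Q}
Every sequence $r\to0$ has a subsequence along which the following hold.
\begin{itemize}
\item[(a)] Near the origin, $|x_d|\leq|x|^{4/3}$ on $S$.
\item[(b)] $w(r\,\cdot)/r\to w_\infty:=b_+x_d^++b_-x_d^-$ in $L^p_{\rm loc}$, with $b_\pm>0$. Hence $r^{1-d}\mu(r\,\cdot)$ converges weakly to $(b_++b_-)dx'$ on $\Hb$.
\item[(c)] The measures $r^{-1}(g1_S)(rx)\,dx$ converge weakly to $Q(x')dx'$ on $\Hb$, where $Q$ is a non-negative quadratic form.
\item[(d)] There are harmonic polynomials $p_r$ such that $V_r:=v(r\,\cdot)/r^3-p_r$ converges in $L^1_{\rm loc}$ to a continuous function $V$, with
$$V=0\text{ on }\Hb,\qquad\Delta V=l-w_\infty-Q(x')dx'|_\Hb.$$
Moreover $V_r\leq o(1)$ on bounded subsets of $r^{-1}S$.
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{Step 1: size of $v$.}
By \eqref{eq.loc} and Lemma \ref{lm.cubic}, $\int_{B_r}|\Delta v|\leq Cr^{d+1}$. Write $v$ as a harmonic function plus the Newtonian potential of $1_{B_{r_0}}\Delta v$, where the kernel has its second order Taylor polynomial at $x=0$ subtracted. Summing over dyadic annuli shows that the potential is $O(r^3|\log r|)$ on average in $B_r$. As $v=o(|x|^2)$, the harmonic part is $O(|x|^3)$.

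Let $p_r$ be the sum of the cubic Taylor terms of the harmonic part and of the potential of $1_{B_{r_0}\setminus B_r}\Delta v$. It is a homogeneous harmonic polynomial with coefficients $O(|\log r|)$. The same summation gives
\begin{equation}\label{growth}
\avg_{B_R}|V_r|\leq CR^3(1+\log R),\qquad1\leq R\leq r_0/(2r).
\end{equation}
The positive part of $\Delta v$ has $L^p$ average $O(r)$ on $B_r$. So the mean value inequality gives $v\geq-Cr^3|\log r|$ on $B_r$. On $S$ we have $v=-\frac12x_d^2$, and (a) follows.

\emph{Step 2: the limit of $w$.}
This is the usual argument for the linear behaviour of a positive solution at a boundary point; compare \cite[Chapter 11]{CS}. By (a), $D_+:=\{x_d>2|x'|^{4/3}\}\cap B_{r_1}$ is contained in $\Omega$ for small $r_1$. Let $\phi>0$ solve $\Ac\phi=0$ in $D_+$ and vanish on the graph $x_d=2|x'|^{4/3}$. The graph is $C^{1,1/3}$, so Schauder estimates and Hopf's lemma are valid, and we can normalize $\phi=x_d+o(|x|)$.

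Since $w$ is a positive supersolution, $\beta(r):=\inf_{D_+\cap B_r}w/\phi$ is positive. It increases as $r\searrow0$, to a limit $b_+$ which is finite by Lemma \ref{lm.cubic}. Any limit of $w(r\,\cdot)/r$ is harmonic and at least $b_+x_d$ in $\{x_d>0\}$. If it differed from $b_+x_d$, then along a sequence the non-negative supersolution $w-\beta(r)\phi$ would exceed $cr$ on $B(re_d/2,r/4)$. Hopf's lemma would then give $\beta(r/4)\geq\beta(r)+c$, which is impossible. The lower half-space is treated alike. As $w(r\,\cdot)/r$ is locally bounded, (b) follows.

\emph{Step 3: the limit of $V_r$.}
By \eqref{growth} and the bound on $\Delta V_r$, the family $V_r$ is precompact in $W^{1,q}_{\rm loc}$ for $1<q<d/(d-1)$. So its traces on $\Hb$ are precompact in $L^1_{\rm loc}$. By the last bound in Lemma \ref{lm.cubic}, the trace of $v(r\,\cdot)/r^3$ tends to zero in $L^1_{\rm loc}$. Hence $p_r|_\Hb$ is bounded. A harmonic polynomial that is even in $x_d$ is determined by its trace, so the even part of $p_r$ is bounded. We drop it, which does not affect \eqref{growth}.

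Now $p_r$ is odd in $x_d$. By (a), $V_r\leq-p_r\leq Cr^{1/3}|\log r|$ on bounded subsets of $r^{-1}S$. Along a subsequence $V_r\to V$, where $V$ has zero trace on $\Hb$ and $\Delta V=l-w_\infty-\nu$. Here $\nu\geq0$ is the limit of the measures in (c), and it is carried by $\Hb$. In each half-space $\Delta V$ is linear. By odd reflection and \eqref{growth}, $V$ is a polynomial of degree at most three in each half-space. So $V$ is continuous, and $\nu=Q(x')dx'$ where $-Q$ is the jump of $\partial_dV$, a polynomial of degree at most two. Finally $Q\geq0$ and $\nu(B_s)\leq Cs^{d+1}$ for all $s$, so $Q$ is a quadratic form.
\end{proof}

We come to the second use of stability.

\begin{Proposition}\label{prop.log}
The form $Q$ in Lemma \ref{lm.Q} has rank at least two.
\end{Proposition}

\begin{proof}
Otherwise we may assume that $Q=c_0x_1^2$ with $c_0\geq0$. Let $\Kc:=\{x_1=x_d=0,\ |x|\leq1\}$, which is a single point if $d=2$, and let $\Kc_a$ be its open $a$-neighbourhood. Fix a small $a>0$; the constants $c,C$ below do not depend on it. For $r$ in the subsequence of Lemma \ref{lm.Q}, put
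$$D:=r\Kc_a,\qquad\hat u:=U^{w+\theta_D}-f,\qquad h_r:=(\hat u-u)(r\,\cdot)/r^3\geq0.$$

\emph{Step 1: the gain.}
By Lemma \ref{lm.mu}(c) and Lemma \ref{lm.Q}(b), $\theta_D\geq car$ on $r\Kc_{a/2}$ for small $r$. The function $\theta_D\geq0$ solves $\Ac\theta_D=0$ in the interior of $\Omega$, and $\hat u-u\geq G_\Omega\theta_D$ by \eqref{UJ}. For each $\eps>0$, the set $r^{-1}\Omega$ contains $B_4\cap\{x_d>\eps\}$ when $r$ is small. Use the comparison principle in this domain, and let $r\to0$ and then $\eps\to0$. We find that, locally uniformly in $B_4^+:=B_4\cap\{x_d>0\}$,
$$\liminf_{r\to0}h_r(x)\geq ca\int_{B_4^+}G^+(x,\xi)\,\omega(\xi)\,d\xi.$$
Here $G^+$ is the Green function of $-\Delta$ in $B_4^+$, and $\omega$ is the harmonic measure of $\Hb\cap\Kc_{a/2}$.

Let $y\in\Kc$, $x\in B(y+ae_d,a/2)$, $a\leq s\leq1$ and $\xi\in B(y+se_d,s/4)$. The set $\Hb\cap\Kc_{a/2}\cap B(y,s)$ has area at least $cas^{d-2}$, so $\omega(\xi)\geq ca/s$. Also $G^+(x,\xi)\geq cas^{1-d}$. Hence each of the disjoint balls with $s=2^ja\leq1$ contributes at least $ca^2$ to the integral. Therefore
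\begin{equation}\label{gain}
\liminf_{r\to0}h_r\geq ca^3\log(1/a)\quad\text{on }B(y+ae_d,a/2),\qquad\forall\,y\in\Kc.
\end{equation}

\emph{Step 2: the cost.}
Since $0\in S\cap D$, Theorem \ref{thm.stab} provides a point $ry_r\in S\cap D$ at which $\hat u=0$. Passing to a subsequence, $y_r\to y^*\in\Hb\cap\overline{\Kc_a}$. Because $\hat u\geq0$ has a zero in $D$ and $\Ac\hat u$ is bounded, $\hat u$ satisfies on $B_{10r}$ the same growth and $W^{2,p}$ estimates as $u$. So \eqref{obst} and \eqref{coord} show that $W_r:=h_r+V_r$ satisfies
$$\Delta W_r\leq F_r\quad\text{in }B_4,\qquad F_r\to l-w_\infty\text{ in }L^p(B_4).$$
Moreover $W_r(y_r)=V_r(y_r)\leq o(1)$.

Let $m_a\geq0$ be the kernel, supported in $\overline{B_{3a}}$, in the identity $\avg_{B_{3a}}\phi-\phi(0)=\int m_a\Delta\phi$. Then
$$o(1)\geq W_r(y_r)\geq\avg_{B(y_r,3a)}h_r+\avg_{B(y_r,3a)}V_r-\int m_a(\cdot-y_r)F_r.$$
Apply the same identity to $V$ at $y^*$, where $V(y^*)=0$. It shows that the last two terms together converge to
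$$-\int_\Hb m_a(\cdot-y^*)\,Q\,dx'\geq-Cc_0a^3.$$
The ball $B(y_r,3a)$ contains one of the balls in \eqref{gain}. So $ca^3\log(1/a)\leq Cc_0a^3$, which is false for small $a$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm.main}]
If $d=2$, then $\Hb$ is a line and carries no form of rank two. So every $\Sigma_N$ is empty, and (a) follows from Corollary \ref{cor.hold}.

Let $d\geq3$ and $x_0\in\Sigma_N$. Suppose that $y_n\in\Sigma_N$, $r_n\to0$ and $y_n/r_n\to y$ in the coordinates centred at $x_0$. Let $Q$ be given by Lemma \ref{lm.Q} along a subsequence. Then $y\in\Hb$. The first bound of Lemma \ref{lm.cubic} holds at $y_n$ with a uniform constant, so $\int_{\Hb\cap B(y,s)}Q\,dx'\leq Cs^{d+1}$ for all $s>0$. Hence $y\in\ker Q$, a subspace of dimension at most $d-3$ by Proposition \ref{prop.log}.

If $d=3$, choosing $r_n=|y_n|$ shows that $x_0$ is isolated in $\Sigma_N$. The set $\Sigma$ is closed because $S$ is, so (b) follows from Corollary \ref{cor.hold}.

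In general we have shown the following. For every $x_0\in\Sigma_N$ and $\eps>0$, and all $r$ below some $r(x_0,\eps)>0$, the set $\Sigma_N\cap B(x_0,r)$ lies within $\eps r$ of a plane of dimension $d-3$. On the subset where $r(\cdot,\eps)>1/n$, a small ball of radius $r$ centred in the subset can thus be replaced by $C\eps^{3-d}$ such balls of radius $4\eps r$. Iterating gives $\dim\Sigma_N\leq d-3+C/|\log\eps|$. Let $\eps\to0$ and use Corollary \ref{cor.hold} to obtain (c).
\end{proof}

\section{When Optimal Mild Equilibria are Strong}\label{sec.strong}

With the boundary under control, the relation between the three notions of equilibrium follows quickly.

\begin{Theorem}\label{thm.strong}
Let Assumptions \ref{as.X}--\ref{as.f} hold, and let $S$ be a basic optimal mild equilibrium. Then \eqref{weak} holds at every point of $S$, and \eqref{strong} holds at every point of $S\setminus\Sigma$. The set $\Sigma$ is polar. In particular:
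\begin{itemize}
\item[(a)] If $d=2$, then $S$ is a strong equilibrium.
\item[(b)] In every dimension, an agent who starts outside $S$ and eventually stops does so, almost surely, at a point where $\partial S$ is $C^\infty$, $\nabla J=\nabla f$, and \eqref{strong} holds.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $x\in S$. Uniformly in $s\geq0$ we have $\delta(\eps+s)=e^{-\alpha\eps}\delta(s)+\eps\psi(s)+O(\eps^2)$. By the Markov property,
$$\E^x[\delta(\rho_S^\eps)f(X_{\rho_S^\eps})]=e^{-\alpha\eps}P_\eps J(x)+\eps P_\eps w(x)+O(\eps^2).$$
Near $x$ we have $\Ac J=-w-g1_S$ by \eqref{eq.u}, and $w$ is continuous at $x$ with $w(x)=0$. Apply the It\^o--Krylov formula in a small ball around $x$, which is left before time $\eps$ with probability $o(\eps)$. We get
\begin{equation}\label{expand}
f(x)-\E^x[\delta(\rho_S^\eps)f(X_{\rho_S^\eps})]=g(x)\int_0^\eps\P^x(X_t\in S)\,dt+o(\eps).
\end{equation}
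Since $g(x)>0$, this gives \eqref{weak}. As $t\to0$, $\P^x(X_t\in S)$ tends to $1$ if $x\in S^\circ$ and to $\frac12$ if $x\in\Gamma$. This gives \eqref{strong} on $S\setminus\Sigma$. By Theorem \ref{thm.main}, $\Sigma$ is empty or has dimension less than $d-2$, so it is polar. Finally $\nabla u=0$ on $S$, because $u\geq0$ is $C^1$ near $S$ and vanishes on it.
\end{proof}

\section{Examples}\label{sec.ex}

In this section $\Lc=\Delta$. For $n\in\{2,3\}$ and $t\geq0$ let
$$\Omega_t:=B(e_n,1+t)\cup B(-e_n,1+t)\subset\R^n,\qquad S_0:=\R^n\setminus\Omega_0.$$
The two balls of $\Omega_0$ are tangent, and the origin is a singular point of $S_0$.

\subsection{An example showing that time inconsistency is needed}
Let $n=d=2$ and $\delta(t)=e^{-\alpha t}$. Take a smooth function $g$ which equals $1$ outside $\Omega_0$ and near $\partial\Omega_0$. In each disc, let $g$ be radial with one simple sign change, and orthogonal to the positive radial solution of $\Ac\phi=0$. Then the solution of $\Ac u_0=g$ in $\Omega_0$ with zero boundary values is positive and has zero normal derivative. Extend it by zero.

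We can choose $g$ bounded uniformly for small $\alpha$. Then $f:=Gg=\alpha^{-1}+O(|\log\alpha|)$ is positive and satisfies Assumption \ref{as.f}. Since $\Ac(f+u_0)=-g1_{S_0}\leq0$, the classical optimal stopping region is $S_0$, and it is an optimal mild equilibrium. So Theorem \ref{thm.main}(a) fails for exponential discounting. Multiplying by $\R^{d-2}$ shows that (b) and (c) fail as well.

\subsection{An example showing that the bound $d-3$ is attained}

\begin{Proposition}\label{prop.ex}
Let $d\geq3$, $n=3$ and $\delta(t)=1/(1+\eps t)$ with $\eps$ small. There is a payoff satisfying Assumption \ref{as.f} for which $S_0\times\R^{d-3}$ is an optimal mild equilibrium. Its singular set is $\{0\}\times\R^{d-3}$.
\end{Proposition}

\begin{proof}
The payoff will depend only on the first three variables. The optimal value is unique, so the same is true of it, and we suppress the other variables. Here $\alpha=\eps$, $\bar\psi=\eps/4$ and $|\psi'|\leq\eps^2$. Constants do not depend on $\eps$. Let $T_t$ be the expected exit time from $\Omega_t$, extended by zero.

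\emph{Step 1: the payoff.}
Let $g^0$ be smooth, even in $x_3$, and equal to $1$ outside $\Omega_0$ and near $\partial\Omega_0$. In each ball let it be radial, with one simple sign change and integral zero. The solution of $\Delta u^0=g^0$ in $\Omega_0$ with zero boundary values then has zero normal derivative, and $u^0\geq c\dist(\cdot,S_0)^2$. Let $F^0$ be the Newtonian potential with $-\Delta F^0=g^0-1$. We take
$$f:=\eps^{-1}+F^0+F^1,\qquad F^1:=\chi\cdot\big(\beta|x|^2+(|x|^4-4x_3^2)\,m(|x|^2)\big),$$
where $\chi$ is a radial cut-off function equal to one on $B_3$. The number $\beta$ and the function $m$ are chosen below.

Put $u_0:=J(\cdot,S_0)-f$. Expanding $\delta(t)=\int_0^\infty e^{-s}e^{-\eps st}ds$ in $\eps$ gives, in every $C^k$ norm on each closed ball,
$$J(\cdot,S_0)=\eps^{-1}-T_0+\mathcal H(F^0+F^1)+O(\eps),\qquad u_0=u^0+\mathcal HF^1-F^1+O(\eps).$$
Here $\mathcal H$ denotes harmonic extension from the sphere, and the errors are affine in $F^1$.

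First let $m=0$. On the upper ball $\mathcal H|x|^2=2x_3$. So we can choose $\beta=O(\eps)$ such that $\partial_3u_0(0+)=0$. The outer normal derivative of $u_0$ on the upper sphere is then smooth, axially symmetric, of size $O(\eps)$, and zero at the origin. It can therefore be written as $4|x|^2m(|x|^2)$, with $m=O(\eps)$ in every $C^k$. Use this $m$ in $F^1$. The factor $|x|^4-4x_3^2$ vanishes on both spheres, so $J(\cdot,S_0)$ is unchanged in $\Omega_0$. Its normal derivative on the spheres is $4|x|^2$, so now $u_0=|\nabla u_0|=0$ on $\partial\Omega_0$.

As $u_0=u^0+O(\eps)$ in $C^2$, we get $u_0>0$ in $\Omega_0$. Thus $S_0$ is a mild equilibrium, and $\Ac u_0=(g-w_0)1_{\Omega_0}$ with $w_0:=w_{S_0}$. Also $g=g^0+O(\eps)$ in $C^1$, so Assumption \ref{as.f} holds.

\emph{Step 2: the size of the feedback.}
By Lemma \ref{lm.exist} there is a basic optimal mild equilibrium $S\subset S_0$. Let $u,w$ correspond to it, and put $h:=u-u_0\geq0$. We have $w\leq\bar\psi\sup f\leq\frac13$, so $g-w\geq\frac12$ on $S_0$. Comparing $u$ with the compactly supported radial solution of $\Delta\bar u=-C1_{B_2}+\frac121_{B_{R}\setminus B_2}$, for a suitable $R$, shows that $\{u>0\}\subset B_R$.

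Let $t\leq R$ be the least non-negative number with $\{u>0\}\subset\Omega_t$. By Corollary \ref{cor.eq}, $S$ has full measure in $\Omega_t^c$, and so contains $\Omega_t^c$. It therefore suffices to show $t=0$. Suppose $t>0$, and let $s:=\sqrt{2t+t^2}$, which is comparable to $\sqrt t$. This is the radius of the disc $\Omega_t\cap\Hb$.

We use the following estimate. Let $\phi\geq0$ be continuous, vanish outside $\Omega_t$, and satisfy $-\Delta\phi\leq k(|x|)$ in $\Omega_t$. Assume that $k$ is non-increasing, with $\int_0^{R+2}k\leq\Lambda$ and $k\leq C\Lambda/s$. The sets $\Omega_t^\pm:=\Omega_t\cap\{\pm x_3>0\}$ are convex, so their Green functions are at most $C\dist(x,\partial\Omega_t^\pm)|x-\xi|^{-2}$. Hence
\begin{equation}\label{conv}
\phi\leq C\Lambda\dist(\cdot,\partial\Omega_t^\pm)+M\omega\quad\text{in }\Omega^\pm_t,\qquad M:=\sup_\Hb\phi,
\end{equation}
where $\omega$ is the harmonic measure of $\{\phi>0\}\cap\Hb$ in $\Omega_t^\pm$. From a point of the disc, Brownian motion hits $\Hb\setminus\Omega_t$ before travelling a distance $3s$ with probability at least $c$. So $M\leq(1-c)M+C\Lambda s$, that is, $M\leq C\Lambda s$.

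Taking $\phi=T_t$ gives $T_t\leq Cs$ on $\Hb$. The exit time from one ball of radius $1+t$ has mean at most $T_0+Ct$ on the corresponding side of $\Hb$, and $\omega\leq Cs^2(s+|x|)^{-2}$. By It\^o's formula for $\psi(\cdot)f(X_\cdot)$,
$$w-w_0\leq C\eps(T_t-T_0)\leq k:=C\eps\big(t+s^3(s+|x|)^{-2}\big).$$
Thus $\Delta h\geq-k+\frac121_{S_0}$ on $\{h>0\}$, and $k\leq C\eps s$. The estimate above applies to $\phi=h$ with $\Lambda=C\eps t$. In particular $h\leq C\eps s^3$ on $\{|x_3|\leq s\}$.

\emph{Step 3: the hole shrinks.}
Let $y\in\Hb$ with $s/4\leq|y|\leq s$. Inside $B(y,s/8)$, the slab $\{|x_3|<s^2/128\}$ lies in $S_0$. Let $\phi_0$ be the even function of $x_3$ with $\phi_0(0)=0$ and $\phi_0''=\frac121_{\{|x_3|<s^2/128\}}$. In this ball $\phi_0\geq c_2sx_3^2$ for some $c_2>0$. The function
$$\bar h:=\phi_0+\tfrac14c_2s\big(|x'-y'|^2-3x_3^2\big)$$
satisfies $\bar h\geq\frac14c_2s|x-y|^2$, and $\Delta\bar h\leq\frac121_{S_0}-k$ for small $\eps$. It dominates $h$ on $\partial B(y,s/8)$, hence inside, and so $h(y)=0$. Thus $\{h>0\}\cap\Hb\subset B_{s/4}$.

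\emph{Step 4: the balls shrink.}
Let $y\in\Omega_t\setminus\Omega_{t/2}$. Then $|y|\geq s/2$. The ball $B(y,t/8)$ lies in $S_0$, at distance at least $s/8$ from $B_{s/4}$. On this ball, convexity gives $\omega\leq C\dist(\cdot,\partial\Omega_t^\pm)/s$, and $\dist(\cdot,\partial\Omega_t^\pm)\leq Ct$. So \eqref{conv} gives $h\leq C\eps t^2$ on $B(y,t/8)$. But $\Delta h\geq\frac14$ on $\{h>0\}\cap B(y,t/8)$, so $h(y)>0$ would imply $\sup_{B(y,t/8)}h\geq ct^2$. For small $\eps$ we conclude that $u(y)=h(y)=0$. Hence $\{u>0\}\subset\Omega_{t/2}$, contradicting the choice of $t$.
\end{proof}

\begin{Remark}
Step 1 also works for $n=d=2$, once the logarithmic potential $F^0$ is cut off at a large fixed radius. The derivation of \eqref{expand} applies to $S_0$. So under hyperbolic discounting the complement of two tangent discs is a weak equilibrium. By Theorem \ref{thm.main}(a) it is not optimal. Thus optimality is needed in Theorem \ref{thm.main}, and the same configuration can be optimal in $\R^3$ although it never is in $\R^2$.
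\end{Remark}

\appendix
\section{Proofs for Results in Section \ref{sec.setup}}\label{app}

\begin{proof}[\bf Proof of Lemma \ref{lm.psi}]
Since $\delta(\infty)=0$ and $\lambda$ is non-increasing, $\lambda>0$. The first three claims follow from $\psi=(\alpha-\lambda)\delta$, $\psi(0)=\psi(\infty)=0$ and $\lambda'(0)<0$. Put
$$q:=\frac{\delta(t+s)}{\delta(t)\delta(s)}=\exp\int_0^s(\lambda(a)-\lambda(a+t))\,da\geq1.$$
Then
$$\frac{\psi(t+s)-\psi(t)\delta(s)}{\delta(t)\delta(s)}=q\,(\lambda(t)-\lambda(t+s))+(q-1)(\alpha-\lambda(t)).$$
Choose $t_0>0$ with $\lambda'\leq-c$ on $[0,2t_0]$. Both terms on the right are non-negative. The first is at least $c(s\wedge t_0)$ if $t\leq t_0$, and the second is at least $c^2t_0^2(s\wedge t_0)$ if $t\geq t_0$. As $\psi(s)/\delta(s)\leq C(s\wedge t_0)$, \eqref{psi} holds for all small $\kappa$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lm.exist}]
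(a) Let $\eta_t:=\inf\{s>t:X_s\in S\}$. Then $\eta_t\searrow\rho_S$ as $t\searrow0$, and $P_tJ(x,S)=\E^x[\delta(\eta_t-t)f(X_{\eta_t})]$. Use dominated convergence and the absolute continuity of $P_t$.

(b) By (P1), $J(\cdot,S)=J(\cdot,S^b)$. This function equals $f$ on $S^b$. If $S$ is mild, it is at least $f$ outside the null set $S\setminus S^b$, hence everywhere by (a).

(c) We use the alternating argument of \cite{HZ,HW}. Let $(i_n)$ be a sequence that takes every value infinitely often. Put $\sigma_0:=0$ and $\sigma_n:=\inf\{t\geq\sigma_{n-1}:X_t\in S_{i_n}\}$. Since $\delta(t+s)\geq\delta(t)\delta(s)$ and $J(\cdot,S_i)\geq f$, the sequence $\delta(\sigma_n)f(X_{\sigma_n})$ is a bounded submartingale. By (P2), $\sigma_n$ increases to the entry time of $\bigcap_iS_i$. So $J(\cdot,\bigcap_iS_i)\geq J(\cdot,S_{i_1})$ outside a polar set, hence everywhere. The index $i_1$ is arbitrary.

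(d) The set $\R^d$ is a mild equilibrium. Let $\nu$ be a non-degenerate Gaussian measure. By (b) and (c), the supremum of $\int J(\cdot,R)\,d\nu$ over mild equilibria $R$ is attained at some basic $S$. For any basic mild $R$, the value of $(S\cap R)^b$ dominates those of $S$ and $R$. It must then equal $J(\cdot,S)$ a.e., and so everywhere.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lm.rep}]
The function $\psi_1:=\psi'+\alpha\psi=((\alpha-\lambda)^2-\lambda')\delta$ is bounded and non-negative. For every $t\geq0$,
$$\delta(t)=e^{-\alpha t}+\int_0^te^{-\alpha s}\psi(t-s)\,ds,\qquad\psi(t)=\int_0^te^{-\alpha s}\psi_1(t-s)\,ds.$$
Take $t=\rho_S$, multiply by $f(X_{\rho_S})$, and apply the Markov property at time $s$. This gives both identities, with $z_S(x):=\E^x[\psi_1(\rho_S)f(X_{\rho_S})]$.
\end{proof}

\end{document}
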